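\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Br}{Br}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bc}{{\boldsymbol{c}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}

\begin{document}
\title{On the modular members of the family of Calabi-Yau threefolds
associated to the root lattice $A_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
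\maketitle

\begin{abstract}
We prove that only finitely many members of the five-dimensional
Hulek--Verrill family are modular of level prime to $7$, and that exactly
eight of these have square coefficients.
\end{abstract}

\section{Introduction}

This paper concerns the Calabi-Yau threefolds $X_\ba$ of Hulek and Verrill
\cite{HV}. Here $\ba=(a_1:\cdots:a_6)\in\PP^5(\QQ)$ has nonzero coordinates,
and $X_\ba$ compactifies the subvariety of the torus of $\PP^5$ given by
\begin{equation}\label{eq:U}
X_1+\cdots+X_6=\frac{a_1}{X_1}+\cdots+\frac{a_6}{X_6}=0 .
\end{equation}
We call $X_\ba$ modular of level $N$ if its middle cohomology contains the
Galois representation of a rational newform of weight $4$ and level $N$.
Hulek and Verrill found seven modular members, four rigid and three nonrigid,
and in each of them the $a_i$ are squares. Our aim is to find out how many
more there are.

Rigid Calabi-Yau threefolds over $\QQ$ are now known to be modular \cite{GY}.
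For a nonrigid threefold modularity requires the cohomology to split, which
is expected to be rare. Examples are collected in \cite{Me}. Candelas,
de la Ossa, Elmi and van Straten \cite{COES} found numerically that
$(1:1:1:1:1:-7)$ gives one, of level $14$, and they suggested that a
one-parameter family has only finitely many such points. This example was
studied by Dummigan \cite{Du}, and its modularity was proved by Xiao and Wu
\cite{XW}; for the splitting of its Hodge structure see also \cite{GGKP}.
By a $31$-adic computer calculation, Xiao and Wu also showed that the line
$(1:1:1:1:1:t)$ has no other modular member with $t\neq1,9,25$. This is the
closest earlier result.

We treat the whole five-dimensional family. We show that {\em only finitely
many $X_\ba$ are modular of level prime to $7$}, and that those whose
coefficients are squares are, up to permutation, {\em exactly the following
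eight} (Theorem~\ref{thm:main}):
\begin{equation}\label{eq:list}
\begin{array}{ll}
(1:1:1:1:1:1), & (1:1:1:1:1:25),\\
(1:1:1:1:1:9), & (1:1:1:9:9:9),\\
(1:1:1:1:4:4), & (1:1:4:4:4:16),\\
(1:1:1:4:4:9),\qquad & (1:9:9:9:9:25).
\end{array}
\end{equation}
All but $(1:9:9:9:9:25)$ are in \cite{HV}. No bound on the height of $\ba$ or
on the size of the level is assumed, and nothing is assumed about the
reduction of $X_\ba$. On the way we prove that {\em a prime $p\ge7$ divides
the level if and only if it is a bad prime for $\ba$}
(Theorem~\ref{thm:level}). Thus a two-dimensional piece of the cohomology
detects every degeneration of the threefold at these primes.

We do not settle the case of levels divisible by $7$, to which the example of
\cite{COES} belongs. The finiteness statement is also not effective for
nonsquare coefficients.

The main step is to show that a point of $\PP^5(\FF_7)$ has, as a rule, at
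most one modular lift. As in \cite{XW}, and in the method of Lawrence and
Venkatesh \cite{LV}, we compare the crystalline Frobenius with the moving
Hodge line on each residue disc. However, we do not compute Frobenius
matrices. It is enough to know the Hasse invariant, its first two
derivatives, one trace and one unit root, all of which can be found by hand.
The square points of $\PP^5(\FF_7)$ with nonzero coordinates fall into ten
classes, and (\ref{eq:list}) fills eight of them.

In \S2 we recall the geometry of $X_\ba$ and construct the eighth example.
In \S3 we relate the level to the bad primes. In \S4 we compare members with
the same reduction modulo $7$, and in \S5 we carry out the computations and
prove the main theorem.

\subsection*{Notation}

\begin{tabular}{ll}
$\widetilde P$ & The toric fourfold given by the Weyl chambers of $A_4$.\\
$X_\ba$ & The closure of $(\sum_{i\le5}X_i)(\sum_{i\le5}a_i/X_i)=a_6$ in $\widetilde P$.\\
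$Y_\ba$ & The blow up of $X_\ba$ in all its nodes.\\
$\omega$ & The residue along (\ref{eq:U}) of the invariant form of the torus\\
 & divided by the two equations; it spans $H^0(Y_\ba,\Omega^3)$.\\
$b_i$, $\ell_\eps$ & A square root of $a_i$, and $\sum\eps_ib_i$ for $\eps\in\{\pm1\}^6$.\\
$F^\bullet$, $\nabla$, $\varphi$ & Hodge filtration, Gauss-Manin connection, Frobenius.\\
$D_n$ & The constant term of $\big((\sum_{i\le4}X_i)(\sum_{i\le4}1/X_i)\big)^n$.
\end{tabular}

\section{The Calabi-Yau varieties}

We use the following facts from \cite[\S3.2]{HV}, valid in characteristic
different from $2$. The threefold $X_\ba$ is an anticanonical divisor of
$\widetilde P$. It has $30$ nodes on the toric boundary, one node in the torus
for each pair $\pm\eps$ with $\ell_\eps=0$, and no other singularities.

\begin{definition}
Scale $\ba$ so that the $a_i$ are coprime integers. An odd prime $p$ is
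{\em good} for $\ba$ if it divides no $a_i$ and every $\ell_\eps$ is either
zero or a $p$-adic unit. Otherwise $p$ is {\em bad}.
\end{definition}

If $p$ is good, blowing up the nodes gives a smooth projective model of
$Y_\ba$ over $\ZZ_p$.

\begin{definition}
We say that $X_\ba$ is {\em modular} if there is a newform
$f=\sum a_n(f)q^n$ of weight $4$ with rational coefficients whose $l$-adic
representation $V_f$, with Hodge-Tate weights $0,3$, is a subrepresentation
of $H^3(Y_{\ba,\overline\QQ},\QQ_l)$ for every $l$.
\end{definition}

This is what \cite[\S6]{HV} proves for its seven examples. Blowing up a point
or a smooth curve in a smooth threefold changes $H^3$ by a direct summand with
Hodge-Tate weights $1,2$. Hence modularity is a birational invariant, and by
(\ref{eq:U}) it does not depend on the order of the $a_i$. Since $F^3$ is a
line, on every smooth projective model we have
\begin{equation}\label{eq:omega}
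\omega\in D_\dR(V_f).
\end{equation}

\subsection{The eighth example}

The numbers $D_n=1,4,28,256,\dots$ satisfy
\begin{equation}\label{eq:domb}
(n+1)^3D_{n+1}=2(2n+1)(5n^2+5n+2)D_n-64n^3D_{n-1}.
\end{equation}
This recurrence has a well known symmetry $n\mapsto-1-n$. The involution which
it induces on the plane $(1:1:1:1:*:*)$ also appears in \cite{XW}.

\begin{proposition}\label{prop:eighth}
$X_{(1:9:9:9:9:25)}$ is modular of level prime to $7$.
\end{proposition}
\begin{proof}
Let $\mathcal T$ be the transcendental part of $H^2$ of the K3 pencil
$(\sum_{i\le4}X_i)(\sum_{i\le4}1/X_i)=u$. By \cite{V} it is a geometrically
irreducible local system of rank $3$, and its Picard-Fuchs equation is the
one given by (\ref{eq:domb}) for $\sum D_nu^{-n}$. The involution
$\iota(u)=64/u$ preserves this equation up to multiplying solutions by $u$.
So $\iota^*\mathcal T$ is geometrically isomorphic to $\mathcal T$. Over $\QQ$
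it is then the twist of $\mathcal T$ by a character, which is quadratic
because of the polarization, and independent of $l$ because the traces are.

For $\ba=(1:1:1:1:r^2:s^2)$ and $\rho=X_6/X_5$, the variety $X_\ba$ is
birational to the pull back of the pencil by $u=(1+\rho)(r^2+s^2/\rho)$. This
double cover corresponds to the quadratic character $\chi_\Delta$ of
$\Delta=(u-(r+s)^2)(u-(r-s)^2)$. The total space of the pencil is rational.
So by the decomposition theorem $H^3(Y_\ba)$ agrees with
$H^1(\PP^1,j_*(\mathcal T\otimes\chi_\Delta))$ up to summands with Hodge-Tate
weights $1,2$. Now
$$\iota^*\big((u-36)(u-16)\big)=(24/u)^2\,(u-4)(u-16/9),$$
so $\iota$ takes $(r,s)=(5,1)$ to $(5/3,1/3)$. The first of these is modular
by \cite{HV}, and hence so is the second. Its level is prime to $7$ because
$7$ is good for $(1:9:9:9:9:25)$.
\end{proof}

\subsection{Variation of the holomorphic form}

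\begin{lemma}\label{lem:KS}
Consider a family of $X_\ba$ with a constant set of nodes, in characteristic
$0$ or obtained by reduction modulo $7$ from such a family over $\ZZ_7$. If a
tangent vector $\xi$ to the base has nonzero image in $\PP^5$, then $\omega$
and $\nabla_\xi\omega$ are linearly independent in $H^3_\dR(Y_\ba)$.
\end{lemma}
\begin{proof}
The Hodge spectral sequence degenerates, by \cite{DI} in characteristic $7$.
The image of $\nabla_\xi\omega$ in $H^1(Y_\ba,\Omega^2)$ is the contraction of
$\omega$ with the Kodaira-Spencer class. Suppose it is zero. Then the
Kodaira-Spencer class vanishes on the smooth locus of $X_\ba$, where $\omega$
has no zeros. Since $X_\ba$ is normal, $\xi$ is induced by a section of
$T_{\widetilde P}|_{X_\ba}$. This section extends to $\widetilde P$, because
$H^1(T_{\widetilde P}\otimes K_{\widetilde P})=H^1(\Omega^3_{\widetilde P})=0$.
As $\widetilde P$ is obtained from $\PP^4$ by blowing up the coordinate points,
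lines and planes, its vector fields have the form
$\sum t_iX_i\partial/\partial X_i$. Comparing the coefficients of $X_i/X_j$
gives $\xi(a_j)=(\lambda+t_i-t_j)a_j$ for all $i\ne j\le5$ and some $\lambda$.
Thus the $t_i$ are equal and $\xi(\ba)=\lambda\ba$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:curves}
A curve in $\PP^5$ contains only finitely many modular members.
\end{proposition}
\begin{proof}
We may assume that the curve is smooth and geometrically connected over
$\QQ$, and that the $Y_\ba$ form a smooth family over it. By Cadoret and
Tamagawa \cite[Theorem 1.1]{CT}, at all but finitely many rational points the
image of Galois on $H^3(Y_\ba,\QQ_l)$ is open in the image of the arithmetic
fundamental group. At such a point $V_f$ would extend to a rank $2$
subsystem on a finite \'etale cover. This subsystem is de Rham with weights
$0,3$ \cite{LZ}. It gives a horizontal subbundle of $H^3_\dR$ in which
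$F^2=F^3$ is spanned by $\omega$. Griffiths transversality then contradicts
Lemma~\ref{lem:KS}.
\end{proof}

\section{Primes of bad reduction}

In this section $p\ge7$. Let $K$ be a sufficiently large finite extension of
$\QQ_p$, and $W$ the ring of integers of its maximal unramified subfield.
We say that $f$ is {\em special} at $p$ if its local component at $p$ is a
twist of the Steinberg representation.

\begin{definition}
A {\em test space} for $X_\ba$ is a smooth $\mathcal O_K$-scheme $\mathcal S$
of finite type and relative dimension $3$, with a morphism from its dagger
generic fibre $\mathcal S^\dagger$ to a smooth projective birational model of
$X_{\ba,K}$, such that
\begin{enumerate}
\item[(i)] $H^3_\rig$ of the special fibre has all its weights $\ge4$,
\item[(ii)] the pull back of $\omega$ to $\mathcal S^\dagger$ is not exact.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:test}
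If $X_\ba$ is modular and has a test space, then $f$ is special at $p$.
\end{lemma}
\begin{proof}
Otherwise $V_f$ is potentially crystalline at $p$, and its Frobenius
eigenvalues have weight $3$ \cite{Sa}. Hyodo-Kato cohomology, with its
Frobenius and its comparison with de Rham cohomology, is functorial for smooth
dagger spaces \cite{CN}. On a smooth projective variety it is $D_{\rm pst}$ of
\'etale cohomology, and on $\mathcal S^\dagger$ it is the rigid cohomology of
the special fibre. By (i) the pull back kills $D_{\rm pst}(V_f)$, and this
contradicts (\ref{eq:omega}) and (ii).
\end{proof}

Two schemes satisfying (i) will occur repeatedly. The first is $\GG_m^3$, on
which $g\dlog t_1\wedge\dlog t_2\wedge\dlog t_3$ is not exact if $g$ has
nonzero constant term. The second is the quadric $Q:xy+zw=1$, whose $H^3$ has
weight $4$. Put $s=xy$, and let $\Omega=ds\wedge\dlog x\wedge\dlog z$, a
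volume form on $Q$. Integration over the $3$-sphere gives, up to a constant,
the functional
\begin{equation}\label{eq:sphere}
x^iy^jz^kw^l\,\Omega\longmapsto
\begin{cases}\int_0^1s^i(1-s)^k\,ds&\text{if }i=j,\ k=l,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
It extends by continuity to overconvergent forms, and kills the exact ones.

Now let $p$ be bad. We order the $a_i$ so that $a_1,\dots,a_k$ are units and
the others are divisible by $p$, and construct a test space for each $k$.

\subsection{Six units}

\begin{lemma}\label{lem:k6}
If $p$ is bad and $k=6$, there is a test space.
\end{lemma}
\begin{proof}
Some $\ell_\eps$ is nonzero and divisible by $p$. The equation of $X_\ba$ has a
nondegenerate critical point at $X_i=\eps_ib_i$, with critical value
$\ell_\eps(\ell_\eps-2\eps_6b_6)$. By the Morse lemma over $W$, on the residue
ball of this point $X_\ba$ is given by $xy+zw=e$ with $0\ne e\in pW$.
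Scaling the coordinates by $\sqrt e$ maps $Q^\dagger$ to $X_\ba$, and
$\omega$ pulls back to $e\,h(\sqrt e\,x,\dots,\sqrt e\,w)\,\Omega$, where $h$
is a unit of $W[[x,y,z,w]]$. The value of (\ref{eq:sphere}) on this form is
$e\big(h(0)+\sum_{n\ge1}c_ne^n/(n+1)!\big)$ with $c_n\in W$, which is nonzero.
\end{proof}

\subsection{Four or five units}

\begin{lemma}\label{lem:k45}
If $k=4$ or $5$, there is a test space.
\end{lemma}
\begin{proof}
For $j>k$ put $\rho_j=X_j/X_k=b_jt_j$. Replacing $X_k$ by $X_k+\cdots+X_6$ in
(\ref{eq:U}) shows that $X_\ba$ is birational to the family of varieties
$$Z_u:\ \Big(\sum_{i<k}X_i\Big)\Big(\sum_{i<k}\frac{a_i}{X_i}\Big)=u,
\qquad u=\Big(1+\sum_{j>k}\rho_j\Big)\Big(a_k+\sum_{j>k}\frac{a_j}{\rho_j}\Big),$$
over $t\in\GG_m^{6-k}$. We have $\omega=\pm\omega_u\wedge\bigwedge\dlog t_j$,
where $\omega_u$ is the residue form on $Z_u$, and
$u\equiv a_k\bmod p^{1/2}$. We compactify $Z_u$ in the toric variety of
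$A_{k-2}$. Its reduction $Z$ is independent of $t$, and is a curve of
arithmetic genus one or a K3 surface. The local equations, as in
\cite[\S3.2]{HV}, show that $Z$ is smooth along the boundary and has at worst
nodes in the torus.

Suppose first that $Z$ is a curve with a node. Near the node, $Z_u$ is given
by $xy=u-u_0$ with $u_0\equiv a_4\bmod p$, and $\omega_u=h(x,y)\dlog x$ for a
unit $h$ of $W[[x,y]]$. Setting $x=p^{1/4}t_0$ gives a map from
$(\GG_m^3)^\dagger$, on which the constant term of $\omega$ is congruent to
$\pm h(0)$. This is a test space.

In the other cases let $Z^\circ$ be the smooth locus of $Z$, and let
$\mathcal S$ be the locus where the family is smooth over $\GG_m^{6-k}$. Its
special fibre is $Z^\circ\times\GG_m^{6-k}$, which satisfies (i) by the
K\"unneth formula. The class of $\omega_u$ is an analytic function of $t$ with
values in $H^{k-3}_\rig(Z^\circ)$. If $\omega$ were exact, this function would
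be a sum of derivatives $t_j\partial g_j/\partial t_j$, and so its constant
term would vanish. Hence it suffices to show that its values lie in a fixed
lattice and have a fixed nonzero reduction.

Let $\widetilde Z$ be the minimal resolution of $Z$, with exceptional curves
$E_i$, and fix $t$. Near a node, $Z_u$ is given by $xy+z^2=e_i$, in
coordinates independent of $t$, where $p^{1/2}\mid e_i$. Blowing up
$x=z-\sqrt{e_i}=0$ at each node gives a smooth proper formal lift of
$\widetilde Z$, which is constant modulo $p^{1/4}$. Since $1/4>1/(p-1)$, the
ideal $(p^{1/4})$ has topologically nilpotent divided powers. So the integral
de Rham cohomology of the lift is obtained from $H_\cris(\widetilde Z)$ by
extending scalars \cite{BO}. Thus $[\omega_u]$ lies in the lattice generated
by $H^{k-3}_\cris(\widetilde Z)/\langle E_i\rangle$, and it reduces to the
class of the regular form on $\widetilde Z$. This class is nonzero, because
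the form is nonzero in de Rham cohomology and orthogonal to the $E_i$, whose
intersection matrix is invertible modulo $p$.
\end{proof}

\subsection{At most three units}

Let $k\le3$. We normalize $X_1+\cdots+X_k=1$, and put
$\Pi=X_1\cdots X_k$ and $\kappa=\Pi\sum_{i\le k}a_i/X_i$. We introduce
coordinates $\mu,t_{k+1},\dots,t_4$ by
$$X_j=-a_j\Pi\mu/t_j\quad(k<j\le5),\qquad t_5=1,$$
and write $\tau=\sum t_j$ and $m=\sum a_j\Pi/t_j$, with sums over $k<j\le5$.
Then $X_6=m\mu-1$, and $X_\ba$ is birational to
\begin{equation}\label{eq:mu}
(\kappa\mu-\tau)(1-m\mu)=a_6\Pi\mu .
\end{equation}
Put $\Omega'=dX_1\wedge\cdots\wedge dX_{k-1}\wedge\dlog t_{k+1}\wedge\cdots\wedge\dlog t_4$.
Taking the residue in $\mu$ gives
\begin{equation}\label{eq:expand}
\pm\omega=\frac{\Omega'}{\sqrt{(\kappa+m\tau-a_6\Pi)^2-4\kappa m\tau}}
=\sum_{i,j\ge0}\binom{i+j}{i}^2\frac{(m\tau)^i(a_6\Pi)^j}{\kappa^{i+j+1}}\,\Omega'.
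\end{equation}
Suppose that $\mathcal S$ is a smooth model of the $(X,t)$-space on which
$\kappa$ is invertible and the $X_i$, $t_j$ and $\Pi/t_j$ are regular. By
Hensel's lemma (\ref{eq:mu}) has a root $\mu\equiv\tau/\kappa$ on
$\mathcal S^\dagger$. This maps $\mathcal S^\dagger$ into the smooth locus of
(\ref{eq:mu}), and (\ref{eq:expand}) holds there. The constant term of
(\ref{eq:expand}) with respect to $t$ has the form
\begin{equation}\label{eq:ct}
\sum_{n\ge0}p^nc_n\Pi^n\kappa^{-n-1}\,\Omega',\qquad c_0=1,\quad c_n\in\ZZ.
\end{equation}

\begin{lemma}\label{lem:k3}
If $k\le3$, there is a test space.
\end{lemma}
\begin{proof}
(a) Suppose that all the sums $b_1\pm\cdots\pm b_k$ are units. We take
$\mathcal S=\GG_m^3$. For $k=1$ its coordinates are $(t_2,t_3,t_4)$, and for
$k=2$ they are $(\kappa,t_3,t_4)$. For $k=3$ the quadratic part of $\kappa$
has discriminant $\prod(b_1\pm b_2\pm b_3)$. So $\kappa=xy+\text{const}$ in
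suitable affine coordinates, and we use $(x,\kappa,t_4)$. In each case
$\Omega'/\kappa$ is a unit multiple of the invariant form, so the constant
term of $\omega$ is a unit.

(b) Suppose that $k=2$ and $a_1\equiv a_2\bmod p$. We take $\mathcal S=Q$,
with $X_1=xy$, $X_2=zw$, $t_3=x$ and $t_4=z$. Then $\Omega'=\Omega$,
$\Pi=s(1-s)$ and $\kappa=a_1+(a_2-a_1)s$. So (\ref{eq:ct}) equals
$(a_1^{-1}+\sum_{j\ge1}p^jG_j)\Omega$, with $G_j\in W[s]$ of degree at most
$2j$. Since $2j+1<p^j$, the value of (\ref{eq:sphere}) on $\omega$ is a unit.

(c) Suppose that $k=3$ and, after changing signs, $b_1+b_2+b_3\equiv0\bmod p$.
Choose $\beta_i\equiv b_i$ in $W$ with $\sum\beta_i=0$. Write
$\kappa=c+p\kappa_1$, where $c=\Pi\sum\beta_i^2/X_i$. The conic $c=0$ is a
smooth parabola. So the quadratic part of $c$ is a unit times $r^2$, for a
linear form $r$ such that $(c,r)$ are coordinates on the plane. We take
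$$\mathcal S=\{xy=X_1,\ c\ne0\},\qquad t_4=x.$$
The line $X_1=0$ meets the parabola in the distinct points $(0,1,0)$ and
$(0,0,1)$. Hence $\mathcal S$ is the complement in $\mathbb A^3$ of a surface
isomorphic to a smooth affine quadric, and its $H^3$ has weight $4$.

Let $r_\pm(c)\in W[[c]]$ be the roots of $X_1(c,r)=0$. Integration over a
circle of $2$-spheres around the quadric gives a functional which kills exact
forms. It depends only on the constant term in $t_4$, and is given by
$$g(c,r)\,dc\wedge dr\wedge\dlog x\longmapsto
\mathop{\rm Res}_{c=0}\Big(\int_{r_-(c)}^{r_+(c)}g\,dr\Big)dc .$$
Give $r$ weight $1$ and $c$ weight $2$. Then the $X_i$ have weight at most
$2$. Up to a unit, (\ref{eq:ct}) therefore corresponds to
$g=c^{-1}+\sum_{j\ge1}p^jG_jc^{-j-1}$, with $G_j\in W[c,r]$ of weight at most
$6j$. The term $c^{-1}$ contributes the unit $r_+(0)-r_-(0)$.

Consider a monomial $r^ic^{-1-e}$ of $G_jc^{-j-1}$. If $e<0$ it contributes
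$0$. If $e=0$, then $i\le4j$, and its contribution has denominator dividing
$i+1$. If $1\le e\le j$, the denominator divides $e$, because the derivative
of $r_\pm^{i+1}/(i+1)$ lies in $W[[c]]$. Since $4j+1<p^j$, the value of the
functional on $\omega$ is a unit.
\end{proof}

\begin{theorem}\label{thm:level}
Let $X_\ba$ be modular, with newform $f$ of level $N$, and let $p\ge7$. Then
$p\mid N$ if and only if $p$ is bad for $\ba$, and in this case $f$ is special
at $p$.
\end{theorem}
\begin{proof}
If $p$ is good, then $V_f$ is unramified at $p$ for $l\ne p$, so $p\nmid N$.
If $p$ is bad, apply Lemmas~\ref{lem:test}--\ref{lem:k3}.
\end{proof}

\begin{remark}
The prime $7$ is among those excluded in \cite[\S6.1]{HV} for
$(1:1:1:4:4:9)$. It is in fact good, since all $\ell_\eps$ are even and of
absolute value at most $10$. This agrees with the level being $60$.
\end{remark}

\section{Members with the same reduction}

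Fix $\bar\ba\in(\FF_7^\times)^6$, and write $\bar a_i=e_i\bar c_i^{\,2}$ with
$e_i=\pm1$. The lifts of $\bar\ba$ for which $7$ is good are given by
$a_i=e_ic_i^2$, where $\bc\equiv\bar\bc$ lies in the submodule
$L\subset\ZZ_7^6$ defined by
$$\sum_{e_i=1}\eps_ic_i=\sum_{e_i=-1}\eps_ic_i=0
\qquad\text{for all $\eps$ with }\ell_\eps(\bar\ba)=0 .$$
A determinant of size $r\le6$ with entries $\pm1$ equals $2^{r-1}d$ with
$|d|\le5$. So these equations keep their rank modulo $7$. The $Y_\ba$ form a
smooth projective family over a neighbourhood of $\bar\bc$ in $L$. Let $Y$ be
its fibre at $\bar\bc$, and $M=H^3_\cris(Y/\ZZ_7)$.

If $L$ has rank $1$ there is only one lift in $\PP^5$. In the rest of this
section we assume that $L$ has rank at least $2$.

\begin{lemma}
$M$ is torsion free.
\end{lemma}
\begin{proof}
By \cite{FM} it suffices to show that $H^3(Y_\ba(\CC),\ZZ)$ has no
$7$-torsion for a complex member of the family. This torsion is
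$\Br(Y_\ba)[7]$, which is a birational invariant. We may choose a member with
$b_1\ge\cdots\ge b_6>0$ real and not all equal.

By \cite[\S4]{HV}, $X_\ba$ is birational to the fibre product of the rational
elliptic surfaces $\mathcal E_{a_1,a_2,a_3}$ and $\mathcal E_{a_4,a_5,a_6}$.
Let $E_1,E_2$ be their generic fibres over $\CC(u)$. The poles of their
$j$-invariants have order at most $6$, while $X_0(7)$ has a cusp of width $7$.
So the $E_i[7]$ are irreducible. At $u=(b_1+b_2+b_3)^2$ the first surface has
an $I_1$ fibre and the second is smooth. Hence $E_1$ and $E_2$ are not
geometrically isogenous, and there is no nonzero Galois homomorphism
$E_1[7]\to E_2[7]$. The Hochschild-Serre spectral sequence now gives
$\Br(E_1\times E_2)[7]=\Br(E_1)[7]\oplus\Br(E_2)[7]$. An unramified class
restricts along the zero sections to unramified classes on the two rational
surfaces, and so it is zero.
\end{proof}

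Each lift $\bc$ identifies $M$ with $H^3_\dR(Y_\ba/\ZZ_7)$, and gives a vector
$\omega(\bc)\in M$. Two distinct lifts in $\PP^5$ can be represented by $\bc$
and $\bc'=\bc+7^v\xi$, where $v\ge1$ and $\xi\in L$ is not proportional to
$\bc$ modulo $7$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\omega(\bc')\equiv\omega(\bc)+7^v\nabla_\xi\omega\pmod{7^{v+1}M}.
\end{equation}
In particular, by Lemma~\ref{lem:KS}, the line spanned by $\omega(\bc)$
determines the lift.

\begin{definition}
Put $I(x)=\sum x^n/n!^2$ and $\prod_iI(a_ix)=\sum h_nx^n$. The
{\em Hasse invariant} is the polynomial $H(\ba)=h_6\bmod7$.
\end{definition}

Since $n!\,(6-n)!\equiv\pm1\bmod7$, this is the constant term of the sixth
power of the equation of $X_\ba$. So $H$ gives the action of the Cartier
operator on $\omega$. The Frobenius of $H^3_\dR(Y)$ kills $F^1$, and its image
is a line, spanned by a vector $\eta$. The Cartier operator is horizontal and
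dual to Frobenius. Hence, if $\eta$ is suitably scaled,
\begin{equation}\label{eq:cartier}
\langle\nabla_{\xi_1}\cdots\nabla_{\xi_n}\omega,\eta\rangle
=\partial_{\xi_1}\cdots\partial_{\xi_n}H(\bar\ba)\qquad(\xi_i\in L,\ n\ge0).
\end{equation}

\begin{proposition}\label{prop:disc}
Suppose that $\bar\ba$ has a modular lift for which $7$ is good, and let $f$
be its newform.
\begin{enumerate}
\item[\rm(i)] If $H(\bar\ba)=0$, then all first and second derivatives of $H$
along $L$ vanish at $\bar\ba$.
\item[\rm(ii)] If $H(\bar\ba)\ne0$, there is no other such lift. Moreover
$\varphi$ has a unique unit eigenvalue $\alpha$ on $M$, and
$a_7(f)\equiv\alpha\bmod7^3$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{eq:omega}), $\omega=\omega(\bc)$ lies in the plane
$D_f=D_\cris(V_f)$. On this plane $\varphi$ has characteristic polynomial
$T^2-a_7(f)T+7^3$. By Mazur's theorem \cite{BO} we have
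$\varphi\omega=7^3\omega_1$ with $\omega_1\in M$, and thus
\begin{equation}\label{eq:key}
\varphi\omega_1=a_7(f)\,\omega_1-\omega .
\end{equation}
If $7\mid a_7(f)$, this shows that $\omega\bmod7$ is a nonzero multiple of
$\eta$. Since $\omega$ is orthogonal to $F^1$, Griffiths transversality
implies that (\ref{eq:cartier}) vanishes for $n\le2$.

If $7\nmid a_7(f)$, then $D_f\cap M$ contains a primitive eigenvector with
unit eigenvalue $\alpha$, and $a_7(f)=\alpha+7^3/\alpha$. This vector reduces
to a multiple of $\eta$. So $\varphi\eta\ne0$, whence $\eta\notin F^1$ and
$H(\bar\ba)\neq0$. This proves (i).

As $\varphi$ has rank one modulo $7$, the slope $0$ part of $M$ has rank one,
and by duality so does the slope $3$ part. Thus $D_f$ is spanned by these two
parts, and is the same for all modular lifts. If $\bc'$ were a second one,
(\ref{eq:taylor}) would put $\nabla_\xi\omega\bmod7$ in the reduction of
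$D_f\cap M$, which is spanned by $\omega$ and $\eta$. But
$\nabla_\xi\omega\in F^2$, so it would be a multiple of $\omega$, contrary to
Lemma~\ref{lem:KS}.
\end{proof}

\section{Computing modulo powers of $7$}

We consider $\bar\ba$ up to scaling and permutation. Modulo $7$ and $x^7$ we
have
\begin{gather*}
I=1+x+2x^2+x^3+4x^4+x^5+x^6,\qquad I^2=1+2x+5x^2+6x^3,\\
I(x)I(2x)I(4x)=1+5x^3,\qquad I(x)^2I(4x)=1+6x+3x^2+6x^4,\\
xI'/I=\textstyle\sum w_nx^n=x+3x^2+5x^3+4x^4+5x^5+3x^6 .
\end{gather*}

\subsection{Square residues}

If all $\bar a_i$ lie in $\{1,2,4\}$, there are the ten classes of
Table~\ref{tab:squares}. In the first four, the nodes of the given lift
already determine it, so $L$ has rank $1$; see \cite[Table 1]{HV}.

\begin{table}[ht]
$$\begin{array}{lcl}
\bar\ba & H(\bar\ba) & \text{modular lift}\\ \hline
(1,1,1,1,1,1)&5&(1:1:1:1:1:1)\\
(1,1,1,1,1,2)&5&(1:1:1:1:1:9)\\
(1,1,1,1,4,4)&1&(1:1:1:1:4:4)\\
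(1,1,1,4,4,2)&0&(1:1:1:4:4:9)\\ \hline
(1,1,1,1,1,4)&4&(1:1:1:1:1:25)\\
(1,1,1,2,2,2)&3&(1:1:1:9:9:9)\\
(1,1,4,4,4,2)&3&(1:1:4:4:4:16)\\
(1,2,2,2,2,4)&4&(1:9:9:9:9:25)\\ \hline
(1,1,2,2,4,4)&4&\text{none}\\
(1,1,1,1,2,2)&6&\text{none}
\end{array}$$
\caption{The square classes, and their modular lifts of level prime to $7$.}
\label{tab:squares}
\end{table}

For the last line we need the unit root.

\begin{lemma}\label{lem:unit}
For $\bar\ba=(1,1,1,1,2,2)$, the unit eigenvalue of $\varphi$ on $M$ is
congruent to $76$ modulo $343$.
\end{lemma}
\begin{proof}
Let $\ba=(1,1,1,1,64z,64z)$ and $g=(\sum_{i\le6}X_i)(\sum_{i\le6}a_i/X_i)$. For
$q=7^s$ the constant term of $g^{q-1}$ is
$$\beta_s(z)=\sum_n\binom{q-1}{n}^2\binom{2n}{n}D_{q-1-n}(64z)^n .$$
Put $\theta=z\,d/dz$. By Beukers and Vlasenko
\cite[Theorem 5.3 and Appendix]{BV}, the limits
$\lambda=\lim\beta_{s+1}(z)/\beta_s(z^7)$ and $w=\lim\theta\beta_s/\beta_s$
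exist in the $7$-adic completion of $\ZZ_7[z,1/\beta_1]$. At a Teichm\"uller
point, $\lambda$ is a unit reciprocal zero or pole of the zeta function of the
complement of $g=0$ in the torus. This complement is accounted for by $Y$ and
by strata of Tate type \cite[\S6.1]{HV}. So the value of $\lambda$ is either a
root of unity or the unit eigenvalue on $M$.

At $z=0$ we apply the same result to
$(\sum_{i\le4}X_i)(\sum_{i\le4}1/X_i)$, whose two factors vanish together on
three lines. Hence $\lambda(0)$ is a root of unity, and $D_6\equiv1\bmod7$
gives $\lambda(0)=1$. By (\ref{eq:domb}), $64^nD_{q-1-n}/D_{q-1}$ tends to
$D_n$ as $s\to\infty$. Therefore
$$\lambda=\frac{F(z)}{F(z^7)},\quad w=\frac{\theta F}{F},\quad
\text{where }F=\sum A_nz^n,\quad A_n=\binom{2n}{n}D_n .$$
We also put $v=\theta^2F/F=\theta w+w^2$. The $A_n$ satisfy
$$(n+1)^4A_{n+1}=4(2n+1)^2(5n^2+5n+2)A_n-256n^2(4n^2-1)A_{n-1}.$$
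Replace $n$ by $m+\epsilon$ in the coefficients, and let
$A_m+A_m'\epsilon+A_m''\epsilon^2+\cdots$ be the solution with initial values
$0,1$ at $m=-1,0$. Six steps of the recurrence give
$$\begin{array}{l|rrrrrrr}
m&0&1&2&3&4&5&6\\ \hline
A_m\bmod343&1&8&168&318&98&273&336\\
A_m'\bmod49&0&20&48&28&7&43&47\\
A_m''\bmod7&0&4&3&5&1&4&0
\end{array}$$
Let $H_0,H_1,H_2$ be the polynomials in $z$ with these rows as coefficients.

We have $A_{7n}\equiv A_n\bmod343$, since this holds for $\binom{2n}{n}$ and,
by \cite{CCS}, for $D_n$. Also $7\mid A_{7n-1}$. So the recurrence gives
$A_{7n+m}\equiv A_n(A_m+7nA_m'+49n^2A_m'')\bmod343$ for $0\le m\le6$. Sum over
$m$ and $n$, and apply $1$, $\theta$ and $\theta^2$. At a Teichm\"uller point
we obtain
\begin{align*}
\lambda&\equiv H_0+7H_1w+49H_2v&&\bmod343,\\
\lambda w&\equiv\theta H_0+7(H_0+\theta H_1)w&&\bmod49,\\
\lambda v&\equiv\theta^2H_0&&\bmod7 .
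\end{align*}
The Teichm\"uller lifts of $1,4,2$ are $1,18,-19$ modulo $343$, and we find
$$\begin{array}{r|rrrrrr|rrr}
z&H_0&\theta H_0&\theta^2H_0&H_1&\theta H_1&H_2&w&v&\lambda\\
\text{modulus}&343&49&7&49&7&7&49&7&343\\ \hline
1&173&24&0&46&4&3&9&0&-16\\
18&15&48&3&8&4&4&20&3&8\\
-19&62&18&1&24&5&1&31&6&76
\end{array}$$
The last row is our class. The only root of unity congruent to $76$ modulo $7$
is $-1$, so $\lambda$ is the unit eigenvalue.
\end{proof}

\begin{remark}
The first two rows are a check. They give $a_7=-16$ and $a_7=8$ for
$(1:1:1:1:1:1)$ and $(1:1:1:1:4:4)$, as in the $q$-expansions of \cite{HV}.
\end{remark}

\begin{proposition}\label{prop:squares}
Suppose that $7$ is good for $\ba$, and that all $a_i$ are squares modulo $7$.
Then $X_\ba$ is modular if and only if $\ba$ is in (\ref{eq:list}), up to
permutation.
\end{proposition}
\begin{proof}
The points (\ref{eq:list}) are modular by \cite{HV} and
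Proposition~\ref{prop:eighth}. Each is the only modular lift of its class,
either because $L$ has rank $1$ or by Proposition~\ref{prop:disc}(ii).

A cyclic permutation of the three pairs in $(1,1,2,2,4,4)$ fixes this point of
$\PP^5(\FF_7)$. By uniqueness it would fix a modular lift. Then $a_3/a_1$
would be a rational cube root of unity congruent to $2$, which is absurd.

Finally, a modular lift of $(1,1,1,1,2,2)$ would have
$a_7(f)\equiv76\bmod343$, whereas $|a_7(f)|\le2\cdot7^{3/2}<38$.
\end{proof}

\subsection{The remaining residues}

Now suppose that both squares and nonsquares occur among the $\bar a_i$.

\begin{lemma}\label{lem:nodal}
If some $\ell_\eps(\bar\ba)$ vanishes and $L$ has rank at least $3$, then $H$
or one of its first derivatives along $L$ is nonzero at $\bar\ba$.
\end{lemma}
\begin{proof}
The squares and the nonsquares must separately give a vanishing signed sum.
The classes $(1,1,1,1,-t,-t)$ have $L$ of rank $2$. The others are as follows,
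with $t\in\{1,2,4\}$.
$$\begin{array}{ll}
\bar\ba&H(\bar\ba)\\ \hline
(1,1,1,2,-t,-t)&1+6t+6t^2+3t^3\\
(1,1,2,2,-t,-t)&1+t+t^2+2t^3\\
(1,1,2,4,-t,-t)&6+6t+3t^2+6t^3\\
(1,1,4,-t,-t,-4t)&4t^2(1+t^2)\\
(1,2,4,-1,-2,-4)&3\\
(1,1,4,-1,-2,-4)&0
\end{array}$$
In the first five lines the only zeros are $t=1,4$ in the third. These are
simple, and $t$ varies along $L$. In the last line take
$(c_4,c_5,c_6)=(1,-3,2)$. The derivative of $H$ in the direction
$(0,0,0,1,-1,0)\in L$ is $6$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Suppose that no $\ell_\eps(\bar\ba)$ vanishes, and that $H$ vanishes at
$\bar\ba$ with its first and second derivatives. Then
$\bar\ba=(1,1,1,-1,-1,-1)$.
\end{lemma}
\begin{proof}
Here $L=\ZZ_7^6$. With $\theta_i=a_i\partial/\partial a_i$ and $i\ne j$ we have
$$\theta_i^2H=a_ih_5,\quad\theta_iH=\sum_nw_na_i^nh_{6-n},\quad
\theta_i\theta_jH=\sum_{m,n}w_mw_na_i^ma_j^nh_{6-m-n}.$$
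So $h_5=h_6=0$ and $G(\bar a_i)=R(\bar a_i,\bar a_j)=0$, where
\begin{align*}
G(a)={}&h_4+4h_3a+6h_2a^2+4h_1a^3+a^4,\\
R(a,b)={}&h_4+3(a+b)h_3+(5a^2+2ab+5b^2)h_2+(4a^3+a^2b+ab^2+4b^3)h_1\\
&+5a^4+5a^3b+4a^2b^2+5ab^3+5b^4 .
\end{align*}
The class with six distinct residues has a vanishing $\ell_\eps$. So the most
frequent residue is repeated, and we scale it to $1$. For any other residue
$b$ we have $G(1)=R(1,1)=G(b)=R(1,b)=0$. Elimination gives
$$h_2=(4b+1)h_1+b^2+2b+3,\qquad(3b^2+2b+2)h_1+3b^3+4b^2+4b+3=0 .$$
This excludes $b=3$, and gives $h_1=3,6,2,0$ for $b=2,4,5,6$. These values are
distinct, so only one $b$ occurs, say $n$ times with $1\le n\le3$. Then
$h_1=6+n(b-1)$ gives $n\equiv4,0,6,3$ respectively. Hence $b=-1$ and $n=3$.
\end{proof}

\begin{lemma}\label{lem:special}
Every modular lift of $(1,1,1,-1,-1,-1)$ lies on the line $(1:1:1:r:r:r)$.
\end{lemma}
\begin{proof}
We describe $M$ using the lift $\ba_0=(1:1:1:-1:-1:-1)$. Let $E_u$ be the
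curve $(x+y+z)(1/x+1/y+1/z)=u$, with singular fibres $I_2,I_3,I_1,I_6$ at
$u=0,1,9,\infty$. Then $X_{\ba_0}$ is birational to the fibre product with
fibres $E_u\times E_{-u}$. Both are nodal with trivial canonical class. So they
are isomorphic in codimension one, and their big resolutions have the same
$H^3$. The Leray spectral sequence (cf.\ \cite{Sc}) gives
$$H^3(Y_{\ba_0})=H^1\big(\PP^1,j_*(H^1(E_u)\otimes H^1(E_{-u}))\big)
\oplus H^1(E_{-1})(-1)^4 .$$
Write $M\otimes\QQ=P\oplus\Lambda$ accordingly, with $\dim P=4$.

The traces of Frobenius on $E_u$ for $u=1,\dots,6$ are $1,1,-4,-4,2,2$. Each
of $u=0,\infty$ contributes $1+7$ to the trace formula. So the trace on $P$ is
$-2(2+2+16)-16=-56$. On $\Lambda$ we have $\varphi^2-14\varphi+343=0$. This
polynomial is prime to the characteristic polynomial on $P$, since otherwise
two eigenvalues of absolute value $7^{3/2}$ would have sum $-70$.

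Let $\bc$ be a modular lift. If $a_7(f)=14$, then $\omega(\bc)$ and $\omega_1$
lie in $\Lambda\cap M$. But $\Lambda\subset F^1$ for the lift $\ba_0$, so
$\varphi\omega_1\in7M$, which contradicts (\ref{eq:key}). Thus $a_7(f)\ne14$,
and $\omega(\bc)\in P$.

Let $\sigma$ be one of the transpositions $(12)$, $(23)$, $(45)$ of the
coordinates. It acts as $-1$ on $H^1$ of one elliptic factor, and hence on
$P$. Also $\sigma^*\omega(\bc)=-\omega(\sigma\bc)$. So
$\omega(\sigma\bc)=\omega(\bc)$, and $\sigma\ba=\ba$ by (\ref{eq:taylor}).
Thus $a_1=a_2=a_3$ and $a_4=a_5$. Applying this to the modular lift obtained
by exchanging $a_4$ and $a_6$ gives $a_5=a_6$.
\end{proof}

We can now put the cases together.

\begin{theorem}\label{thm:main}
There are only finitely many $\ba\in\PP^5(\QQ)$ for which $X_\ba$ is modular
of level prime to $7$. Those for which the $a_i$ are squares are, up to
permutation, exactly the eight points (\ref{eq:list}).
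\end{theorem}
\begin{proof}
By Theorem~\ref{thm:level} the prime $7$ is good for such an $\ba$.
Proposition~\ref{prop:squares} gives the second statement, and it deals with
all classes $\bar\ba$ whose coordinates have the same quadratic character.

Consider one of the finitely many other classes. If $L$ has rank at most $2$,
or if $\bar\ba=(1,1,1,-1,-1,-1)$, then its modular lifts lie on a curve; in the
latter case this is Lemma~\ref{lem:special}. They are finite in number by
Proposition~\ref{prop:curves}. In every remaining case,
Lemmas~\ref{lem:nodal} and \ref{lem:smooth} show that the conclusion of
Proposition~\ref{prop:disc}(i) fails. So there is no modular lift if
$H(\bar\ba)=0$, and at most one if $H(\bar\ba)\ne0$.
\end{proof}

\end{document}
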